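\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Thinning and resilience of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kang and McDiarmid (2026): if $p$ is bounded away from $1$ and $np\to\infty$, then deleting $o(n\log(np))$ edges cannot change the asymptotic value of the chromatic number of $G_{n,p}$, and this order is best possible, as is the corresponding order $o(\log(np))$ for maximum degree. Both directions come from one coupling, in which a small proportion of the edges is deleted at random. The proof gives slightly more: for every fixed $\tau>0$, deleting a suitable subgraph of maximum degree at most $\tau\log(np)$ lowers the chromatic number by a constant factor. The same coupling also yields their resilience theorem for random regular graphs.
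\end{abstract}

\section{Introduction}\label{sec:intro}

In the binomial random graph $\G{n}{p}$, each pair of vertices from $[n]=\{1,\ldots,n\}$ forms an edge with probability $p=p(n)$, independently of all other pairs. Put $b=1/(1-p)$. By the work of Bollob\'as~\cite{Bol88}, Matula and Ku\v cera~\cite{MaKu90} and {\L}uczak~\cite{Luc91}, if $p$ is bounded away from $1$ and $np\to\infty$, then
\begin{align}\label{eqn:baseline}
\chi(\G{n}{p})=(1+o(1))\frac{n}{2\log_b(np)}
\end{align}
asymptotically almost surely (a.a.s.), meaning with probability $1-o(1)$. Logarithms without a base are natural.

Sudakov and Vu~\cite{SuVu08}, and then Alon and Sudakov~\cite{AlSu10}, studied how far~\eqref{eqn:baseline} survives when an adversary adds edges. Kang and McDiarmid~\cite{KaMc26}, building on their work on improper colouring~\cite{KaMc10}, recently treated an adversary who deletes the edges of a subgraph $H$. The adversary may be restricted globally, by a bound on the number of edges $e(H)$, or locally, by a bound on the maximum degree $\Delta(H)$. We give a simpler proof of their main theorem, in the following slightly stronger form.

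\begin{theorem}\label{thm:main}
Suppose that $np\to\infty$, with $p=p(n)$ bounded away from $1$.
\begin{enumerate}
\item For every $\eps>0$ there is $\delta>0$ such that a.a.s.~every $H\subseteq\G{n}{p}$ with $e(H)\le\delta n\log(np)$ satisfies
\begin{align*}
\chi(\G{n}{p}-H)\ge(1-\eps)\chi(\G{n}{p}).
\end{align*}
\item For every $\tau>0$ there is $\delta>0$ such that a.a.s.~some $H\subseteq\G{n}{p}$ with $\Delta(H)\le\tau\log(np)$ satisfies
\begin{align*}
\chi(\G{n}{p}-H)<(1-\delta)\chi(\G{n}{p}).
\end{align*}
\end{enumerate}
\end{theorem}

\noindent
As $e(H)\le n\Delta(H)/2$, the first part gives both global and local resilience, and the second shows that both are best possible. These are the four assertions of~\cite[Theorem~1]{KaMc26}. There the second part is proved for one sufficiently large $\tau$, and its global consequence is proved separately for every $\tau$. For fixed $p$, the second part also follows from~\cite[Theorem~2]{KaMc10}.

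The proof in~\cite{KaMc26} consists of three separate arguments. Resilience comes from a large deviations estimate and a uniform bound on its rate function. Local sharpness comes from Lov\'asz's decomposition theorem, a case distinction at $np=\Theta(\log n)$, and a degeneracy bound for the high-degree vertices that have many high-degree neighbours. Global sharpness comes from a recolouring procedure, analysed using the asymptotic stability number and an edge distribution estimate.

We instead compare the adversary with random deletion. On the one hand, random deletion happens to remove all of $H$ with probability $e^{-O(e(H))}$, so the first part reduces to counting \emph{proper} colourings. On the other hand, the adversary can colour the randomly thinned graph and then delete only those edges that spoil the colouring. After two extra colours are spent on a forest, this proves the second part. There are no cases, and the only result we quote for Theorem~\ref{thm:main} is~\eqref{eqn:baseline}, which is also used in~\cite{KaMc26}.

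The method extends to the uniformly random $r$-regular graph $\G{n}{r}$ on $[n]$, where $rn$ is even. We thereby recover~\cite[Theorem~2]{KaMc26}.

\begin{theorem}\label{thm:regular}
Fix $c<1$, and suppose that $r=r(n)\to\infty$ with $r\le cn$.
\begin{enumerate}
\item For every $\eps>0$ there is $\delta>0$ such that a.a.s.~every $H\subseteq\G{n}{r}$ with $e(H)\le\delta n\log r$ satisfies $\chi(\G{n}{r}-H)\ge(1-\eps)\chi(\G{n}{r})$.
\item A.a.s.~some $H\subseteq\G{n}{r}$ with $\Delta(H)\le4\log r$ satisfies $\chi(\G{n}{r}-H)<\frac23\chi(\G{n}{r})$.
\item For every $\tau>0$ there is $\delta>0$ such that a.a.s.~some $H\subseteq\G{n}{r}$ with $e(H)\le\tau n\log r$ satisfies $\chi(\G{n}{r}-H)<(1-\delta)\chi(\G{n}{r})$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:thinning} sets up the coupling and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:regular} is needed only for Theorem~\ref{thm:regular}.

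\section{Thinning and resilience}\label{sec:thinning}

From now on, $p$ is as in Theorem~\ref{thm:main}, $n$ is sufficiently large, and
\begin{align*}
d=np,\qquad q=\frac{n}{2\log_b d}.
\end{align*}
Since $b$ is bounded, $\log b=\Theta(p)$. Hence $q\to\infty$ and $q=o(d)$.

We use the usual two-round exposure. Fix $0<\gamma\le1/3$, and let $G'$ and $G''$ be independent binomial random graphs on $[n]$ whose edge probabilities $p'$ and $p''$ are given by
\begin{align*}
1-p'=(1-p)^{1-\gamma},\qquad 1-p''=(1-p)^{\gamma}.
\end{align*}
Then $G=G'\cup G''$ is distributed as $\G{n}{p}$, and we think of $G'$ as a thinned copy of $G$. Bernoulli's inequality and the bound $1-e^{-x}\le x$ give
\begin{align}\label{eqn:probabilities}
(1-\gamma)p\le p'\le p,\qquad \gamma p\le p''\le\gamma\log b.
\end{align}
Thus $\log(np')=(1+o(1))\log d$, and applying~\eqref{eqn:baseline} to each of $G$ and $G'$ shows that a.a.s.
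\begin{align}\label{eqn:two}
\chi(G)=(1+o(1))q,\qquad \chi(G')=(1-\gamma+o(1))q.
\end{align}

The next observation is a form of the sprinkling inequality of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR83}; see~\cite[Theorem~2.45]{Gri99}. A related deletion argument is applied to colourings with a fixed number of colours in~\cite{BaGaTe13} and in the concluding section of~\cite{KaMc26}.

\begin{proposition}\label{prop:thinning}
Let $D$ be the event that $\chi(G-H)\le k$ for some $H\subseteq G$ with $e(H)\le m$. Let $Z$ be the number of proper colourings $[n]\to[k]$ of $G'$. Then, for every outcome of $G$,
\begin{align*}
\mathbf{1}_D\le(b/\gamma)^m\Exp(Z\mid G).
\end{align*}
\end{proposition}

\begin{proof}
Given $G$, its edges are missing from $G'$ independently, each with probability
\begin{align*}
(1-p')p''/p\ge(1-p)\gamma=\gamma/b.
\end{align*}
If $D$ holds, fix a witness $H$. With conditional probability at least $(\gamma/b)^m$, every edge of $H$ is missing from $G'$. In that case $G'\subseteq G-H$, and so $Z\ge1$.
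\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Each part of the theorem rests on one lemma about $G'$.

\begin{lemma}\label{lem:lower}
If $k=\lfloor(1-2\gamma)q\rfloor$, then $\Exp Z\le d^{-\gamma n}$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Fix $\tau>0$ and take $\gamma=e^{-3/\tau}/3$. A.a.s.~there is $H\subseteq G$ with $\Delta(H)\le\tau\log d$ and $\chi(G-H)\le\chi(G')+2$.
\end{lemma}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, we may assume that $\eps<1$. Let $B$ be a constant upper bound on $b$, and set
\begin{align*}
\gamma=\frac{\eps}{3},\qquad \delta=\frac{\gamma}{2\log(B/\gamma)},\qquad m=\delta n\log d,\qquad k=\lfloor(1-2\gamma)q\rfloor.
\end{align*}
Then $(b/\gamma)^m\le d^{\gamma n/2}$, so Proposition~\ref{prop:thinning} and Lemma~\ref{lem:lower} give
\begin{align*}
\Pr(D)\le d^{\gamma n/2}\Exp Z\le d^{-\gamma n/2}=o(1).
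\end{align*}
By~\eqref{eqn:two}, a.a.s.~every $H$ with $e(H)\le m$ therefore has $\chi(G-H)>(1-2\gamma)q\ge(1-\eps)\chi(G)$.

For the second part, take $\gamma$ and $H$ from Lemma~\ref{lem:upper}. By~\eqref{eqn:two}, a.a.s.
\begin{align*}
\chi(G-H)\le(1-\gamma+o(1))q<(1-\gamma/2)\chi(G).&\qedhere
\end{align*}
\end{proof}

Lemma~\ref{lem:lower} is the classical first moment count of colourings, cf.~Grimmett and McDiarmid~\cite{GrMc75}.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By convexity, each of the $k^n$ colourings has at least $n(n/k-1)/2$ monochromatic pairs, and each pair is a non-edge of $G'$ with probability $b^{-(1-\gamma)}$. Since $b^{n/(2k)}\ge d^{1/(1-2\gamma)}$, we obtain
\begin{align*}
\Exp Z\le\left(k\,b^{-(1-\gamma)(n/k-1)/2}\right)^n\le\left(k\sqrt{b}\;d^{-(1-\gamma)/(1-2\gamma)}\right)^n.
\end{align*}
Now use $k\sqrt b\le d$ and $(1-\gamma)/(1-2\gamma)\ge1+\gamma$.
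\end{proof}

As in~\cite{KaMc26}, we handle vertices of excessive degree with separate colours. Our way of showing that they induce a forest is modelled on a cycle count of Krivelevich and Sudakov~\cite[Lemma~2.2]{KrSu03}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $t=\tau\log d$. Choose a proper colouring of $G'$ with $\chi(G')$ colours, by a rule depending only on $G'$. Let $W$ be the set of vertices that have more than $t$ neighbours of their own colour in $G$. It suffices to show that $G[W]$ is a.a.s.~a forest. For we can then recolour $G[W]$ properly with two new colours, and let $H$ consist of the edges of $G$ that are still monochromatic.

Let $s=\lceil3\log_b d\rceil$, and let $A$ be the event that $G'$ has no stable set of size $s+1$. Since $1-\gamma\ge2/3$ and $ps\to\infty$,
\begin{align*}
1-\Pr(A)\le\binom{n}{s+1}b^{-(1-\gamma)\binom{s+1}{2}}\le\left(\frac{en}{s}\,b^{-s/3}\right)^{s+1}\le\left(\frac{e}{ps}\right)^{s+1}=o(1).
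\end{align*}

If $G[W]$ contains a cycle, then it contains an induced one. So fix a cycle $C$ of length $\ell$ in the complete graph on $[n]$, with vertex set $S$. Reveal $G'$ and $G''[S]$, and suppose that $A$ holds and $G[S]=C$; this has probability at most $p^\ell$. For $v\in S$, let $X_v$ count the edges of $G''$ from $v$ to vertices of the same colour outside $S$. No edge of $G'$ is monochromatic, so $v\in W$ implies $X_v>t-2$.

The variables $X_v$ depend on disjoint sets of unrevealed pairs, so they are conditionally independent binomials. By~\eqref{eqn:probabilities}, each has mean at most $(s-1)p''\le3\gamma\log d$. Put $z=e^{3/\tau}=1/(3\gamma)$. Conditionally on what has been revealed, Markov's inequality gives
\begin{align*}
\Pr(X_v>t-2)\le z^{2-t}\Exp z^{X_v}\le z^{2-t}e^{z\Exp X_v}\le z^2d^{-3}\cdot d=z^2/d^2.
\end{align*}
There are at most $n^\ell$ choices for $C$. Hence the probability that $A$ holds and $G[W]$ is not a forest is at most
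\begin{align*}
\sum_{\ell\ge3}n^\ell p^\ell(z^2/d^2)^\ell=\sum_{\ell\ge3}(z^2/d)^\ell=o(1).&\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

Take $p=r/(n-1)$, and let $R$ be the event that $G$ is $r$-regular. Conditioned on $R$, the graph $G$ is distributed as $\G{n}{r}$. In place of~\eqref{eqn:baseline} we quote the known fact that, for $r\to\infty$ and $r\le cn$, a.a.s.
\begin{align}\label{eqn:regular-baseline}
\chi(\G{n}{r})=(1+o(1))q.
\end{align}
For $r\le0.9n$ this is the combined work of Frieze and {\L}uczak~\cite{FrLu92}, Cooper, Frieze, Reed and Riordan~\cite{CFRR02}, and Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW01}. For $r=\Theta(n)$ it follows from~\eqref{eqn:baseline}, because Gao, Isaev and McKay~\cite{GaIsMc22} showed that $\G{n}{r}$ can then be sandwiched a.a.s.~between two binomial random graphs with edge probabilities $(1+o(1))r/n$.

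The proof of Theorem~\ref{thm:main} had a factor $d^{\gamma n/2}$ to spare. The next lemma shows that conditioning on $R$ costs much less than this.

\begin{lemma}\label{lem:regular}
There is a constant $K=K(c,\gamma)$ such that, for every colouring $\sigma$ of $[n]$,
\begin{align*}
\Pr(R\mid\sigma\text{ is proper for }G')\le K^n\Pr(R).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Choose $\gamma,\delta,m,k$ as for the first part of Theorem~\ref{thm:main}, and note that $m\ge\delta n\log r$. Bayes' rule and Lemma~\ref{lem:regular}, summed over $\sigma$, give $\Exp(Z\mid R)\le K^n\Exp Z$. So, by Proposition~\ref{prop:thinning} and Lemma~\ref{lem:lower},
\begin{align*}
\Pr(D\mid R)\le d^{\gamma n/2}K^n\Exp Z\le(Kd^{-\gamma/2})^n=o(1).
\end{align*}
With~\eqref{eqn:regular-baseline}, this proves the first part.

For the other parts, note that $q\ge d/(2\log d)\ge r/(2\log r)$. The second part uses Lov\'asz's argument~\cite{Lov66}, as in~\cite{KaMc26}. Take a colouring of $\G{n}{r}$ with $\lceil q/2\rceil$ colours that has the fewest monochromatic edges. Each vertex has at most $2r/q\le4\log r$ neighbours of its own colour, as otherwise recolouring it would improve the colouring. Let $H$ consist of the monochromatic edges, and apply~\eqref{eqn:regular-baseline}.

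For the third part, let $\delta=\min\{\tau,1\}/3$, and take a proper colouring with $h=\chi(\G{n}{r})$ colours, where $h=(1+o(1))q$. Choose $j=\lfloor\delta h\rfloor+1$ disjoint pairs of colours uniformly at random, and merge each pair. This leaves fewer than $(1-\delta)h$ colours, and the expected number of monochromatic edges is
\begin{align*}
\frac{rn}{2}\cdot\frac{j}{\binom h2}=(\delta+o(1))\frac{rn}{q}\le\tau n\log r.
\end{align*}
Some choice of pairs meets this bound, and we delete its monochromatic edges.
\end{proof}

It remains to prove Lemma~\ref{lem:regular}. Far more precise estimates of $\Pr(R)$ are known~\cite{LiWo24}, but standard elementary arguments suffice here.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We show that the conditional probability is at most $e^{O(n)}r^{-n/2}$ and that $\Pr(R)\ge e^{-O(n)}r^{-n/2}$.

A sum of independent indicators with variance $V$ takes any given value with probability at most $V^{-1/2}$. Indeed, its characteristic function has modulus at most $e^{-V(1-\cos x)}\le e^{-2Vx^2/\pi^2}$ on $[-\pi,\pi]$, and Fourier inversion gives the bound. Given that $\sigma$ is proper for $G'$, the edges of $G$ appear independently, each with probability $p$ or $p''$, so their indicators have variance at least $\gamma p/b$. For $v=n,n-1,\ldots,2$ in turn, reveal the edges from $v$ to $[v-1]$. For $R$ to hold, their number must equal a value determined by the previous steps. Hence
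\begin{align*}
\Pr(R\mid\sigma\text{ is proper for }G')\le\prod_{v=2}^n\left(\frac{(v-1)\gamma p}{b}\right)^{-1/2}\le\left(\frac{eb}{\gamma r}\right)^{(n-1)/2}=e^{O(n)}r^{-n/2}.
\end{align*}

For the lower bound, the binomial variable $e(G)$ has integer mean $rn/2$. This is therefore a mode, and has probability at least $n^{-2}$. Condition on $e(G)=rn/2$, so that $G$ is uniform among graphs with that many edges. Each degree is hypergeometric with mean $r$ and variance at most $r$. By Markov's inequality, $\sum_v|\deg(v)-r|\le2n\sqrt r$ with probability at least $1/2$. The number of degree sequences satisfying this inequality is at most
\begin{align*}
2^n\binom{n+\lfloor2n\sqrt r\rfloor}{n}\le(6e\sqrt r)^n.
\end{align*}
So $\Pr(R)\ge(2n^2)^{-1}(6e\sqrt r)^{-n}$, provided that the constant sequence is a most likely one.

To check this folklore fact, suppose that a sequence prescribes $\deg(u)\ge\deg(v)+2$. Group its realisations according to the edges avoiding $u$ and $v$, the presence of $uv$, and the number of neighbours in $\{u,v\}$ of each other vertex. Within a group, say $i$ of these other vertices are adjacent to $u$ but not $v$, and $j$ to $v$ but not $u$, so that $i\ge j+2$. The group has $\binom{i+j}{i}$ members. If we move one unit of degree from $u$ to $v$, then the group with the same data has $\binom{i+j}{i-1}\ge\binom{i+j}{i}$ members. Thus the move does not decrease the number of realisations, and repeated moves lead to the constant sequence.
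\end{proof}

\section{Concluding remarks}

The second part of Theorem~\ref{thm:main} holds with the explicit value $\delta=e^{-3/\tau}/6$, whatever the density. We have not tried to optimise this, and thinning does not appear to give the exact trade-off between the size of $H$ and the reduction in the chromatic number. That trade-off is determined for fixed $p$ in~\cite{KaMc10,KaMc26}, where the sparse case is posed as an open problem.

\begin{thebibliography}{99}

\bibitem{ACCFR83}
M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich, and L.~Russo.
On a sharp transition from area law to perimeter law in a system of random surfaces.
{\em Comm. Math. Phys.}, 92:19--69, 1983.

\bibitem{AlSu10}
N.~Alon and B.~Sudakov.
Increasing the chromatic number of a random graph.
{\em J. Comb.}, 1:345--356, 2010.

\bibitem{BaGaTe13}
M.~Bayati, D.~Gamarnik, and P.~Tetali.
Combinatorial approach to the interpolation method and scaling limits in sparse random graphs.
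{\em Ann. Probab.}, 41:4080--4115, 2013.

\bibitem{Bol88}
B.~Bollob\'as.
The chromatic number of random graphs.
{\em Combinatorica}, 8:49--55, 1988.

\bibitem{CFRR02}
C.~Cooper, A.~Frieze, B.~Reed, and O.~Riordan.
Random regular graphs of non-constant degree: independence and chromatic number.
{\em Combin. Probab. Comput.}, 11:323--341, 2002.

\bibitem{FrLu92}
A.~M. Frieze and T.~{\L}uczak.
On the independence and chromatic numbers of random regular graphs.
{\em J. Combin. Theory Ser. B}, 54:123--132, 1992.

\bibitem{GaIsMc22}
P.~Gao, M.~Isaev, and B.~D. McKay.
Sandwiching dense random regular graphs between binomial random graphs.
{\em Probab. Theory Related Fields}, 184:115--158, 2022.

\bibitem{Gri99}
G.~Grimmett.
{\em Percolation}. Springer, second edition, 1999.

\bibitem{GrMc75}
G.~R. Grimmett and C.~J.~H. McDiarmid.
On colouring random graphs.
{\em Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.

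\bibitem{KaMc10}
R.~J. Kang and C.~McDiarmid.
The $t$-improper chromatic number of random graphs.
{\em Combin. Probab. Comput.}, 19:87--98, 2010.

\bibitem{KaMc26}
R.~J. Kang and C.~McDiarmid.
Impropriety and resilience of the chromatic number.
arXiv:2611.11280, 2026.

\bibitem{KrSu03}
M.~Krivelevich and B.~Sudakov.
The largest eigenvalue of sparse random graphs.
{\em Combin. Probab. Comput.}, 12:61--72, 2003.

\bibitem{KSVW01}
M.~Krivelevich, B.~Sudakov, V.~H. Vu, and N.~C. Wormald.
Random regular graphs of high degree.
{\em Random Structures Algorithms}, 18:346--363, 2001.

\bibitem{LiWo24}
A.~Liebenau and N.~Wormald.
Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph.
{\em J. Eur. Math. Soc.}, 26:1--40, 2024.

\bibitem{Lov66}
L.~Lov\'asz.
On decomposition of graphs.
{\em Studia Sci. Math. Hungar.}, 1:237--238, 1966.

\bibitem{Luc91}
T.~{\L}uczak.
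The chromatic number of random graphs.
{\em Combinatorica}, 11:45--54, 1991.

\bibitem{MaKu90}
D.~Matula and L.~Ku\v cera.
An expose-and-merge algorithm and the chromatic number of a random graph.
In {\em Random Graphs '87}, pages 175--187. Wiley, 1990.

\bibitem{SuVu08}
B.~Sudakov and V.~H. Vu.
Local resilience of graphs.
{\em Random Structures Algorithms}, 33:409--433, 2008.

\end{thebibliography}

\end{document}
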